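\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{systhm}{Theorem \ref{systole}}
\newtheorem*{injthm}{Theorem \ref{radius}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\sys{\operatorname{sys}}
\newcommand\area{\operatorname{area}}
\newcommand\inj{\operatorname{injrad}}
\newcommand\dist{\operatorname{dist}}
\newcommand\calh{\mathcal{H}}
\newcommand\calk{\mathcal{K}}

\begin{document}

\title{The maximal systole of translation surfaces of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp upper bound on the systole of a translation surface of genus two in terms of its area, and show that exactly one surface attains it, up to similarity. This settles a conjecture of Judge and Parlier. The bound follows from a sharp estimate for the injectivity radius at one of two cone points exchanged by the hyperelliptic involution.
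\end{abstract}

\maketitle

This paper determines how long the systole of a translation surface of genus two can be, given its area. A \textit{translation surface} is a closed Riemann surface $X$ together with a non-zero holomorphic one-form $\omega$. It carries the metric $|\omega|$, which is flat away from the zeros of $\omega$. In genus two there is either one zero, with cone angle $6\pi$, or there are two, each with cone angle $4\pi$. The surfaces of these two kinds form the strata $\calh(2)$ and $\calh(1,1)$. The \textit{systole} $\sys(X)$ is the least length of an essential (that is, non-contractible) closed curve in $X$, and the \textit{systolic ratio} of $X$ is $\sys(X)^2/\area(X)$.

Optimal bounds for this ratio begin with Loewner, who showed that the hexagonal torus maximizes it in genus one. Katz and Sabourau \cite{KS} found its maximum over non-positively curved metrics in genus two, $\frac13\cot\frac{\pi}{8}\approx 0.8047$, by estimating the Voronoi cells of the Weierstrass points. The question for translation surfaces was taken up by Judge and Parlier \cite{JP}. They showed that the maximum on $\calh(2)$ is $2/(3\sqrt3)$, exhibited a surface in $\calh(1,1)$ with systolic ratio
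\[ \frac{2(\sqrt{13}-3)^2}{\sqrt3\left(1-\frac34(\sqrt{13}-3)^2\right)} = 0.58404\ldots, \]
and conjectured that this surface is the unique maximizer. A computer search among square-tiled surfaces by Columbus, Herrlich, Muetzel and Weitze-Schmith\"usen \cite{CHMW} supports the conjecture. To our knowledge it has remained open, with no better upper bound than the value $2/\pi\approx0.6366$ given by the area of a ball about a zero. (Boissy and Geninska \cite{BG} solve a different problem, in which the systole is replaced by the length of the shortest saddle connection.)

Our main result proves the conjecture. Throughout the paper we put
\[ L = \frac{3+\sqrt{13}}{2},\qquad \kappa = \frac{\sqrt3}{2}\left(L^2-3\right) = \frac{\sqrt3\,(5+3\sqrt{13})}{4} = 6.8488\ldots \]
Since $\sqrt{13}-3=2/L$, the ratio displayed above is $4/\kappa$. Let $X_0$ be the surface obtained from the torus $\mathbb{C}/L\,\mathbb{Z}[e^{i\pi/3}]$ by removing the regular hexagon with vertices at the sixth roots of unity, and then gluing opposite sides of the hole by translations.

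\begin{systhm} Every translation surface $X$ of genus two satisfies $\sys(X)^2\le\frac{4}{\kappa}\area(X)$. Equality holds if and only if $X$ is similar to $X_0$.\end{systhm}

Our setting has a parallel in the work of DeBlois and Romanelli \cite{DR} on the maximal injectivity radius of hyperbolic surfaces with geodesic boundary, which extends that of Bavard \cite{Bavard} and DeBlois \cite{DeB}. They pair a point with its mirror image in the double of the surface. The injectivity radius is then controlled by the loops at the point and the arcs joining it to its image. Symmetry dictates how the resulting decomposition meets the fixed set of the reflection, and the Gauss--Bonnet theorem determines the extremal case.

A surface in $\calh(1,1)$ comes with the same structure. Its hyperelliptic involution exchanges the zeros $z$ and $\bar z$, and the six Weierstrass points play the part of the boundary. We define $\inj(X)$ to be the supremum of all $r$ such that the open disk of radius $r$ about the apex of a Euclidean cone of angle $4\pi$ has a locally isometric embedding in $X$, centered at $z$. The following counterpart of the first theorem of \cite{DR} is the heart of the paper.

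\begin{injthm} Every $X\in\calh(1,1)$ satisfies $\area(X)\geq\kappa\inj(X)^2$. Equality holds if and only if $X$ is similar to $X_0$.\end{injthm}

The statement is abbreviated here; Section \ref{bounds} adds a description of the extremal decomposition. We do not use the area estimates for centered dual cells that enter in \cite{DR}. Instead we identify the contact graph of a surface of least area, in the spirit of the work of Sch\"utte and van der Waerden \cite{SvdW} on the Tammes problem. In Section \ref{least} we use deformations along which area is an affine function to show that this graph has many edges. In Section \ref{graph} we draw it on the quotient by the involution, where the Gauss--Bonnet theorem leaves room for few cycles. Section \ref{bounds} assembles the proof of Theorem \ref{radius} and deduces Theorem \ref{systole} by moving one zero away from the other.

\section{Surfaces of least area}\label{least}

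Here we set up the minimization problem behind Theorem \ref{radius} and show, in Lemma \ref{count}, that its solutions have many short saddle connections. Until Section \ref{bounds}, $X$ is a surface in $\calh(1,1)$ with zeros $z$ and $\bar z$.

We first recall some standard facts. The universal cover $\widetilde X$ is a CAT(0) space \cite{BH}. By a \textit{geodesic} in $X$ we mean a locally shortest path. Each homotopy class of paths with fixed endpoints contains exactly one, so two distinct geodesics with the same endpoints form an essential closed curve. The hyperelliptic involution $\iota$ is an isometry with $\iota^*\omega=-\omega$. It exchanges $z$ and $\bar z$ and fixes the six Weierstrass points. It preserves the isotopy class of every simple closed curve \cite{HS}. It therefore preserves each maximal flat cylinder, which it rotates by $\pi$ about two Weierstrass points on the core curve.

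A \textit{saddle connection} is a straight segment with zeros at its endpoints and none in its interior. We call it a \textit{loop} if it joins $z$ to $z$, and a \textit{bridge} if it joins $z$ to $\bar z$. Bridges are oriented from $z$ to $\bar z$. Let $\ell(X)$ be the least length of a loop.

\begin{lemma}\label{formula} We have $\inj(X)=\min\{\frac12\ell(X),\dist(z,\bar z)\}$, and $2\inj(X)\le\sys(X)\le\ell(X)$.\end{lemma}

\begin{proof} Let $r$ be the minimum in the statement. An essential closed curve based at $z$ is homotopic to a geodesic chain of saddle connections. This chain contains a loop or two bridges, so its length is at least $2r$. Straight segments from $z$ of length less than $r$ meet no further zero. No two of them end at the same point, since they would form an essential closed curve of length less than $2r$. Thus the disk of radius $r$ embeds. A larger disk would contain $\bar z$ or cover the midpoint of a loop twice.

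A shortest essential closed curve can be taken to pass through a zero, by sliding it across a cylinder if necessary, and after applying $\iota$ it passes through $z$. So $\sys(X)\ge 2r$. Finally, every loop is essential.\end{proof}

Let $\calk$ be the set of $X\in\calh(1,1)$ with $\inj(X)\geq1$. Such a surface contains a disk of radius $1$ and cone angle $4\pi$, so
\begin{equation}\label{trivial} \area(X)\geq 2\pi\quad\mbox{and}\quad\sys(X)\geq2\qquad\mbox{for all } X\in\calk. \end{equation}
For $X\in\calk$, we call a bridge of length $1$ or a loop of length $2$ \textit{short}.

We deform $X$ using period coordinates, for which see \cite{AM}. Put $H=H_1(X,\{z,\bar z\};\mathbb{R})$ and $H_0=H_1(X;\mathbb{R})\subset H$. These have dimensions $5$ and $4$. Integration of $\omega$ gives the \textit{period map} $h\colon H\to\mathbb{C}$. The marked surfaces near $X$ are parametrized by the real-linear maps $H\to\mathbb{C}$ near $h$. Each saddle connection of $X$ has a \textit{continuation} on all nearby surfaces, whose length is the modulus of its period.

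Write $a\cdot b$ for the intersection form on $H_0$, and $u\times v=\operatorname{Im}(\bar uv)$ for $u,v\in\mathbb{C}$. If $(a,b,a',b')$ is a basis of $H_0$ with $a$ and $b$ orthogonal to $a'$ and $b'$, then Riemann's bilinear relation reads
\begin{equation}\label{area} \area(X)=\frac{h(a)\times h(b)}{a\cdot b}+\frac{h(a')\times h(b')}{a'\cdot b'}. \end{equation}
The second term is zero whenever $h$ vanishes on a non-zero class orthogonal to $a$ and $b$.

A set of surfaces in $\calh(1,1)$ with area bounded above and lengths of saddle connections bounded away from zero is relatively compact \cite{AM}. Since $\calk$ is closed, area attains a minimum on it. We call the surfaces attaining this minimum \textit{minimizers}. Two short bridges are \textit{opposite} if their periods sum to zero.

\begin{lemma}\label{nearby} Let $X\in\calk$, and let $X'$ be close enough to $X$. Each bridge of $X'$ of length at most $1$ is the continuation of a short bridge of $X$. Each loop of $X'$ of length at most $2$ is the continuation of a short loop of $X$, or is homologous to the difference of two opposite short bridges of $X$.\end{lemma}

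\begin{proof} Otherwise there are surfaces $X_n\to X$ with saddle connections $\sigma_n$ that violate the conclusion. Their lengths are bounded, so we may assume that they lie in one homotopy class $\sigma$ relative to the endpoints. The length of the geodesic representing $\sigma$ on $X$ is the limit of the lengths of the $\sigma_n$, which is $|h(\sigma)|$. This geodesic is therefore a chain of saddle connections that all point in the same direction. Since $X\in\calk$, the bound on its length makes it a short bridge, a short loop, or a short bridge followed by the reverse of an opposite one. In each case $\sigma_n$ satisfies the conclusion for large $n$.\end{proof}

We will mostly use the following consequence. Suppose that $X$ has no opposite short bridges, and that $h'$ is close to $h$ with $|h'(c)|\geq|h(c)|$ for every short $c$. Then $h'$ defines a surface in $\calk$, whose short saddle connections are the continuations of those $c$ for which equality holds.

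\begin{definition} A minimizer is \textit{reduced} if it has no opposite short bridges and is not a limit of minimizers with fewer short saddle connections.\end{definition}

\begin{lemma}\label{bridges} Every minimizer is a limit of reduced ones. A reduced surface has either no short bridges or exactly three. In the second case each short bridge is invariant under $\iota$, and the three angles between consecutive short bridges at $z$ lie in $(\pi,2\pi)$.\end{lemma}

\begin{proof} Let $X$ be a minimizer. Its short bridges are radii of the embedded unit disk about $z$. If two of them made an angle less than $\pi$, the chord between their ends would be a saddle connection from $\bar z$ to $\bar z$ of length less than $2$. So all angles between them are at least $\pi$, and there are at most four. Two that make an angle of exactly $\pi$ are opposite.

Suppose that $X$ has a short bridge, and that the periods of all short bridges lie in a closed half-plane $\{u:\operatorname{Re}(\bar vu)\geq0\}$, where $v\neq0$. Add $\epsilon v$ to the period of every bridge, leaving $h$ unchanged on $H_0$. This preserves area and strictly lengthens each short bridge. By Lemma \ref{nearby}, for small $\epsilon>0$ the result is a minimizer without short bridges. If $X$ had no opposite pair, then the result has fewer short saddle connections than $X$.

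The half-plane condition holds if there are one or two short bridges, or three that include an opposite pair. It also holds if there are four, since then all four angles are $\pi$. So every minimizer is a limit of minimizers without opposite short bridges. By Lemma \ref{nearby} these form an open subset of the set of minimizers. Among those in a given open set, one with the fewest short saddle connections is reduced. This proves the first assertion.

The same deformation shows that a reduced surface cannot have exactly one or two short bridges. If it has three, the angles between them exceed $\pi$ and sum to $4\pi$, so each is less than $2\pi$. The three periods are then distinct. The image under $\iota$ of a short bridge, with its orientation reversed, is a short bridge with the same period, so it is the same bridge.\end{proof}

\begin{lemma}\label{span} If $X$ is reduced, then $H_0$ is spanned by the short loops and the differences of short bridges.\end{lemma}

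\begin{proof} Let $S$ be their span, and suppose that $S\neq H_0$. Take a non-zero $b\in S^\perp$. The functional $c\mapsto b\cdot c$ on $H_0$ vanishes on $S$, so it extends to some $\eta\colon H\to\mathbb{R}$ that vanishes on every short saddle connection. For all small $s\in\mathbb{C}$, the map $h+s\eta$ defines a surface in $\calk$. Evaluating (\ref{area}) in a symplectic basis whose first member is $b$ shows that its area is $\area(X)+h(b)\times s$. Since $X$ is a minimizer, $h(b)=0$. Thus $h$ vanishes on $S^\perp$.

If $S$ were isotropic, then $S^\perp$ would contain a two-dimensional isotropic subspace, and (\ref{area}) would give $\area(X)=0$. So two of the given generators of $S$ have a non-zero intersection number, which is an integer. Their periods have modulus at most $2$, and $h$ vanishes on a non-zero class orthogonal to both. Now (\ref{area}) gives $\area(X)\le4$, contradicting (\ref{trivial}).\end{proof}

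\begin{lemma}\label{count} Let $X$ be reduced, and let $I\subset H_0$ be a two-dimensional isotropic subspace. The number of short loops whose classes lie outside $I$ is at least four if $X$ has no short bridges, and at least three otherwise.\end{lemma}

\begin{proof} By Lemma \ref{span}, the short saddle connections span $H_0$ in the first case and $H$ in the second. Let $V$ be the space of real-linear maps from this span to $\mathbb{C}$ that vanish on $I$. Its real dimension is $4$ in the first case and $6$ in the second. Consider the real equations
\[ \operatorname{Re}\big(\,\overline{h(c)}\,t(c)\big)=0 \]
on $t\in V$, one for each short saddle connection $c\notin I$. If the lemma fails, there are at most $3$ equations in the first case and at most $5$ in the second. So there is a solution $t\ne0$, which we extend to $H$ if necessary.

For each short $c$ we have $|h(c)+\epsilon t(c)|^2=|h(c)|^2+\epsilon^2|t(c)|^2$, and $t(c)\neq0$ for at least one of them. So for small $\epsilon\neq0$ of either sign, $h+\epsilon t$ defines a surface in $\calk$ with fewer short saddle connections than $X$. Choosing a symplectic basis with $a,a'\in I$ in (\ref{area}) shows that the area of this surface is an affine function of $\epsilon$. This function has a local minimum at $0$, so it is constant. Hence $X$ is not reduced, a contradiction.\end{proof}

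\section{The contact graph of a reduced surface}\label{graph}

The goal of this section is to find the area of a reduced surface $X$, which we do in Propositions \ref{none} and \ref{three}. We work on the quotient $Y=X/\iota$. This is a flat sphere with one cone point $o$ of angle $4\pi$, the image of the zeros, and six cone points of angle $\pi$, which we also call Weierstrass points.

If $\gamma$ is a non-constant geodesic of $X$ with both ends at Weierstrass points, then $\gamma$ and $\iota(\gamma)$ are distinct and have the same endpoints. So $\gamma$ has length at least $1$, by (\ref{trivial}). Similarly, a path from a Weierstrass point to a zero combines with its image under $\iota$ to join $z$ to $\bar z$. This gives the following fact.
\begin{equation}\label{apart}
\parbox{0.85\textwidth}{In $\widetilde X$, distinct lifts of Weierstrass points are at distance at least $1$ from each other, and at least $\frac12$ from all lifts of zeros.}
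\end{equation}

\begin{definition} An \textit{edge} is the image in $Y$ of a straight segment of length $1$ in $X$ that has its ends at Weierstrass points and contains no zero. The \textit{contact graph} $G$ has these edges, with the six Weierstrass points as its vertices. If $X$ has three short bridges, we call their images in $Y$ \textit{legs}. By Lemma \ref{bridges} the legs have length $\frac12$ and join $o$ to three distinct Weierstrass points, which we call \textit{marked}.\end{definition}

The preimage of an edge $e$ is a closed geodesic $c_e$ of length $2$, the core of a maximal cylinder. The two boundary components of this cylinder are exchanged by $\iota$. As there are no opposite short bridges, each is a single saddle connection, and exactly one of them is a short loop. Conversely, a short loop makes angles $\pi$ and $3\pi$ at $z$, so it bounds a cylinder on exactly one side, and the core of this cylinder covers an edge. Thus edges correspond bijectively to short loops, and $c_e$ is homologous to the loop corresponding to $e$.

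\begin{lemma}\label{embedded} The edges and legs form an embedded graph in $Y$. No edge joins a vertex to itself, and no two edges have the same endpoints. Each Weierstrass point is joined to $o$ by at most one straight segment of length less than $1$, and lies on at most three edges.\end{lemma}

\begin{proof} The legs meet only at $o$, since the short bridges are radii of an embedded disk. An edge lifts to a geodesic of length $1$ between lifts of Weierstrass points. By Lemma \ref{bridges}, so does a union of two legs. By (\ref{apart}) these geodesics contain no lifts of Weierstrass points in their interiors. Suppose that two of them, $pq$ and $p'q'$, cross transversely at an interior point that is not a lift of a zero. Then $p\ne p'$ and $q\neq q'$ by uniqueness of geodesics, and $\dist(p,p')+\dist(q,q')<2$. This contradicts (\ref{apart}), so the graph is embedded.

An edge from a vertex to itself would give an essential closed curve of length $1$ in $X$. Two edges with the same endpoints would give one of length $2$ with a corner, which could be shortened. Two segments of length less than $1$ from a Weierstrass point $w$ to $o$ would lift to distinct segments from $w$ to $z$, and these would form an essential closed curve of length less than $2$. Each of these contradicts (\ref{trivial}).

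Suppose that two edges make an angle less than $\pi/3$ at $w$. Then a segment of length less than $1$ from $w$ to $o$ starts within this angle. For otherwise the unit sector between lifts of the two edges would be flat, and their far ends would violate (\ref{apart}). If $w$ lay on four or more edges, at least two of the angles between consecutive edges would be less than $\pi/3$, since they sum to $\pi$. This would give two such segments.\end{proof}

It follows that $c_e$ and $c_f$ are disjoint when $e$ and $f$ are. If $e$ and $f$ share a vertex then these curves cross once, and $c_e\cdot c_f=\pm1$ has the sign of $h(c_e)\times h(c_f)$. Disjoint edges have linearly independent classes. Indeed, an end of either one can be joined to a fifth Weierstrass point by an arc that otherwise misses both. The preimage of this arc crosses one of the two curves once and misses the other.

\begin{lemma}\label{edges} The graph $G$ has at least six edges if $X$ has no short bridges, and at least five otherwise. If $G$ contains three pairwise disjoint edges, these bounds improve to seven and six.\end{lemma}

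\begin{proof} By Lemma \ref{count} there is an edge, and applying that lemma to a subspace $I$ containing its class shows that there are at least four. Edges that meet pairwise form a star or a triangle, so by Lemma \ref{embedded} two edges are disjoint. Now apply Lemma \ref{count} to the span $I$ of their classes. The class of an edge disjoint from both lies in $I^\perp=I$, which gives the last assertion.\end{proof}

Next we study cycles. A cycle of $G$ with consecutive edges $e_1,\ldots,e_m$ divides $Y$ into two disks. Let $D$ be the one that contains $o$, and let $j$ be the number of Weierstrass points in its interior. Let $\phi_k\in(0,\pi)$ be the angle of $D$ between $e_k$ and $e_{k+1}$, with indices taken modulo $m$. The other disk has angle $\pi-\phi_k$ there. The Gauss--Bonnet theorem gives
\begin{equation}\label{GB} \phi_1+\cdots+\phi_m=(m-4+j)\pi. \end{equation}
Number the edges so that $D$ lies to the right of the cycle. Orient the curves $c_k=c_{e_k}$ so that $c_k\cdot c_{k+1}=1$ for $k<m$. Their periods $d_k=h(c_k)$ then satisfy $|d_k|=2$ and $d_{k+1}=e^{i\phi_k}d_k$ for $k<m$.

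\begin{lemma}\label{cycles} The cycles of $G$ have the following properties.
\begin{enumerate}[(a)]
\item If a $3$-cycle has the other three Weierstrass points on one side, then its other side is a Euclidean equilateral triangle.
\item There is no $4$-cycle.
\item The angles $\phi_k$ of a $6$-cycle alternate between two values $\phi$ and $\frac{2\pi}{3}-\phi$, and we have $\area(X)=4\sqrt3\cos(\phi-\frac\pi3)$.
\end{enumerate}\end{lemma}

\begin{proof} For (a), equation (\ref{GB}) is impossible with $m=3$ and $j=0$. So the side without Weierstrass points contains no cone point at all.

If $m\geq4$, then $c_1+c_3$ is non-zero and orthogonal to both $c_1$ and $c_2$. Suppose that $m=4$. By (\ref{GB}), $j$ is $1$ or $2$. If $j=2$, the disk opposite $D$ is a Euclidean rhombus. Then $\phi_1+\phi_2=\pi$, so $d_1+d_3=0$, and (\ref{area}) gives $\area(X)=d_1\times d_2\leq4$.

If $j=1$, the $\phi_k$ sum to $\pi$. So $d_1\times d_4=4\sin\phi_4>0$ and $c_1\cdot c_4=1$. The class $c_4-c_2$ is then also orthogonal to $c_1$ and $c_2$, and $(c_1+c_3)\cdot(c_4-c_2)=2$. Therefore
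\[ \area(X)=d_1\times d_2+\tfrac12(d_1+d_3)\times(d_4-d_2)=2\sum_{k=1}^4\sin\phi_k\le4\sqrt2, \]
by concavity of the sine. Both cases contradict (\ref{trivial}), which proves (b).

Now let $m=6$, so that the $\phi_k$ sum to $2\pi$. The classes $c_1,c_2,c_1+c_3,c_4$ form a symplectic basis. Since $c_1+c_3+c_5$ is orthogonal to all four, $d_1+d_3+d_5=0$. These three vectors have equal lengths, so $\phi_1+\phi_2$ and $\phi_3+\phi_4$ are both $2\pi/3$ or both $4\pi/3$. The second possibility exceeds the total. As the numbering may start at any edge, $\phi_k+\phi_{k+1}=2\pi/3$ for all $k$. Finally, with $\phi=\phi_1$,
\[ \area(X)=d_1\times d_2+d_4\times d_5=4\sin\phi+4\sin\left(\tfrac{2\pi}{3}-\phi\right)=4\sqrt3\cos\left(\phi-\tfrac\pi3\right).\qedhere \]
\end{proof}

\begin{prop}\label{none} A reduced surface without short bridges has area $4\sqrt3$.\end{prop}

\begin{proof} Suppose first that $G$ has a $6$-cycle. This contains three disjoint edges, so by Lemma \ref{edges} there is a seventh edge. As there is no $4$-cycle, it forms a $3$-cycle with two consecutive edges of the $6$-cycle. The remaining three vertices are joined by a path, so they lie on one side of this $3$-cycle. By Lemma \ref{cycles}(a), some $\phi_k$ is $\pi/3$ or $2\pi/3$. By Lemma \ref{cycles}(c) it is $\pi/3$, and the area is $4\sqrt3$.

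Assume from now on that there is no $6$-cycle. A $5$-cycle could have no chord, and the sixth vertex could have at most one neighbor on it, since otherwise there would be a $4$-cycle or a $6$-cycle. By Lemma \ref{edges}, $G$ would then be a $5$-cycle with one more edge attached. This graph has six edges, three of them pairwise disjoint, which the same lemma forbids. So all cycles of $G$ are $3$-cycles, and there is at least one, since $G$ has at least six edges.

Two $3$-cycles with a common vertex would share an edge, by Lemma \ref{embedded}, and so produce a $4$-cycle. Hence if there are two, they are disjoint, and each bounds a Euclidean equilateral triangle by Lemma \ref{cycles}(a). Taking two edges from each in (\ref{area}) gives $\area(X)=2\cdot4\sin\frac\pi3=4\sqrt3$.

It remains to exclude the case of a single cycle $pqr$. Here $G$ is connected and has exactly six edges, so no three of them are pairwise disjoint. Each of $p,q,r$ lies on at most one further edge. So $G$ is obtained from the cycle by attaching three single edges, or an edge and a path of length two, or a path of length three, or a fork with edges $pu$, $ux$, $uy$. The first three graphs contain three disjoint edges, which leaves the fork.

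We have an orthogonal splitting $H_1(X;\mathbb{Z})=\Lambda_1\oplus\Lambda_2$, where $\Lambda_1$ is generated by $c_{pq}$ and $c_{pr}$, and $\Lambda_2$ by $c_{ux}$ and $c_{uy}$. The class $c_{qr}$ lies in $\Lambda_1$. The map $h$ is injective on each summand, and by Lemma \ref{cycles}(a), $h(\Lambda_1)$ is a hexagonal lattice with minimal length $2$. Write $c_{pu}=\alpha+\beta$ with $\alpha\in\Lambda_1$ and $\beta\in\Lambda_2$. Both are non-zero, since $c_{pu}$ crosses $c_{pq}$ and $c_{ux}$ once each.

Now multiply $h$ by $e^{i\theta}$ on $\Lambda_1$, and leave it unchanged on $\Lambda_2$. This preserves the area and the lengths of five of the short loops. The sixth has squared length $|e^{i\theta}h(\alpha)+h(\beta)|^2$. This is a non-constant sinusoidal function of $\theta$, whose maximum $(|h(\alpha)|+|h(\beta)|)^2$ exceeds its value $4$ at $\theta=0$. So it exceeds $4$ for some arbitrarily small values of $\theta$. These give minimizers with fewer short loops, contradicting the assumption that $X$ is reduced.\end{proof}

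We turn to the case of three short bridges.

\begin{lemma}\label{bipartite} If $X$ has three short bridges, then every edge joins a marked vertex to an unmarked one.\end{lemma}

\begin{proof} Suppose that an edge joins marked vertices $t$ and $t'$. Lift it to $X$, where $t$ and $t'$ are the midpoints of two short bridges. Halves of these bridges complete it to two closed curves of length $2$, one through $z$ and one through $\bar z$. At least one of them is essential, because the union of the two bridges is. It has a corner at $t$, since the edge contains no zero. So it can be shortened, contradicting (\ref{trivial}).

For the unmarked vertices we use a planar picture. Write the angles between the legs as $2\pi-\gamma_k$ for $k=1,2,3$. By Lemma \ref{bridges}, $0<\gamma_k<\pi$ and $\gamma_1+\gamma_2+\gamma_3=2\pi$. The complement of the legs is a disk containing three branch points of $X\to Y$. So cutting $X$ along the short bridges gives a torus with one boundary component. This has six sides of length $1$, and its angles are the $2\pi-\gamma_k$, twice over. Fill it with the centrally symmetric convex hexagon $Z$ that has unit sides and angles $\gamma_k$. The result is a flat torus $\mathbb{C}/\Lambda$ without cone points.

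Regard $Z$ as a subset of $\mathbb{C}$, and let $v_1,v_2,v_3$ be its alternate vertices corresponding to $z$. The hexagon $Z$ is a union of three rhombi with a common vertex $O$, which is at distance $1$ from each $v_k$. In particular the triangle $v_1v_2v_3$ is acute, and its sides are shorter than $2$.

The short bridges cut the embedded unit disk about $z$ into three sectors. These become closed sectors $S_k$ of radius $1$ centered at $v_k$, lying outside $Z$, and the $\Lambda$-translates of $\Omega=Z\cup S_1\cup S_2\cup S_3$ have disjoint interiors. We claim that $\Omega$ contains the unit disk about each $v_k$. Let $x$ lie in one of these disks, and let $v_k$ be the nearest of the three centers, with neighbors $u$ and $u'$ on $\partial Z$. The lines $Ou$ and $Ou'$ are the perpendicular bisectors between $v_k$ and the other two centers, so $x$ lies in the convex angle $uOu'$. If $x\notin S_k$, then $x$ also lies in the convex angle $uv_ku'$. These two angles intersect in the quadrilateral $Ouv_ku'$, which is contained in $Z$. This proves the claim. It follows that
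\begin{equation}\label{packing} |\lambda-(v_k-v_l)|\geq2\qquad\mbox{for all $k,l$ and all non-zero }\lambda\in\Lambda. \end{equation}

If an edge $e$ joins two unmarked vertices, then $c_e$ misses the short bridges. It is thus a closed geodesic of $\mathbb{C}/\Lambda$, and $\Lambda$ contains a vector $\lambda$ of length $2$. Since $v_1v_2v_3$ is acute, some side vector $s=v_k-v_l$ makes an angle of at most $\pi/4$ with $\lambda$. Then $|\lambda-s|^2\le 4-2\sqrt2\,|s|+|s|^2<4$, contradicting (\ref{packing}).\end{proof}

By a \textit{dart} we mean a Euclidean quadrilateral with consecutive sides $\frac12,1,1,\frac12$ and a reflex angle between the two shorter ones. The diagonal from the reflex vertex divides it into two congruent triangles that are obtuse at that vertex. So this diagonal has length less than $1$.

\begin{prop}\label{three} Let $X$ be a reduced surface with three short bridges. Then $G$ contains a $6$-cycle, which together with the legs divides $Y$ into a convex Euclidean hexagon and three darts with reflex angle $4\pi/3$. This determines $X$ up to isometry, and $\area(X)=\kappa$.\end{prop}

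\begin{proof} Suppose that there is no $6$-cycle. By Lemmas \ref{cycles}(b) and \ref{bipartite}, $G$ is a forest. By Lemma \ref{edges} it is a tree with five edges, no three of which are pairwise disjoint. K\H{o}nig's theorem on matchings in bipartite graphs now gives two vertices that meet every edge. One of them, $t$, is marked and the other, $n$, is unmarked, since no vertex is isolated. Thus $n$ is joined to all three marked vertices, and the other two unmarked vertices are joined only to $t$.

The legs and the three edges at $n$ divide $Y$ into three quadrilaterals, each with a reflex angle at $o$. One that contains no Weierstrass point in its interior is a dart, whose diagonal joins $n$ to $o$. By Lemma \ref{embedded} this happens at most once. It does happen for the quadrilateral that does not have $t$ as a vertex. So each of the other two contains exactly one Weierstrass point.

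Let one of these have vertices $o,t,n,t'$ and contain the Weierstrass point $w$. Cut it along the edge $tw$, and lift the resulting flat polygon to $\widetilde X$. Its boundary starts at a lift $\tilde w$ of $w$, where the angle is $\pi$, and passes in turn through lifts $p_0,p_1,p_2,p_3$ of $t,n,t',t$ before returning. We have $\dist(p_k,p_{k+1})\le1$, and $\dist(\tilde w,p_k)\geq1$ by (\ref{apart}).

Moreover $\dist(\tilde w,p_1)>1$. For a geodesic of length $1$ from $\tilde w$ to $p_1$ would either project to an edge, against Lemma \ref{bipartite}, or have a lift of a zero as its midpoint, making $w$ marked. By CAT(0) angle comparison, the angle at $\tilde w$ between the geodesics to $p_k$ and $p_{k+1}$ is at most $\pi/3$, and it is strictly smaller for $k=0$. But the angle between the geodesics to $p_0$ and $p_3$ is $\pi$. This contradicts the triangle inequality for angles.

So there is a $6$-cycle, and its vertices are alternately marked and unmarked. The legs divide its side containing $o$ into three darts. By Lemma \ref{cycles}(c) these have the same angle $\phi$ at their unmarked vertices. They are therefore congruent, and each has reflex angle $4\pi/3$. The law of sines in half of a dart gives $\sin(\phi/2)=\frac12\sin\frac{2\pi}3=\sqrt3/4$. Hence $\cos\phi=5/8$ and $\sin\phi=\sqrt{39}/8$, and by Lemma \ref{cycles}(c),
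\[ \area(X)=4\sqrt3\left(\frac5{16}+\frac{3\sqrt{13}}{16}\right)=\kappa. \]
The other side of the cycle is a Euclidean hexagon with unit sides. Its angles are $\pi-\phi$ at the unmarked vertices and $\frac\pi3+\phi$ at the marked ones. This determines $Y$, and hence its double cover branched over the Weierstrass points.\end{proof}

\section{Bounds on injectivity radius and systole}\label{bounds}

We now prove the two theorems of the introduction, starting with the full statement of the second.

\begin{thm}\label{radius} Every $X\in\calh(1,1)$ satisfies $\area(X)\geq\kappa\inj(X)^2$. Equality holds if and only if $X$ is similar to $X_0$. The quotient of $X_0$ by its hyperelliptic involution is the union of a convex hexagon with unit sides and three congruent darts, whose reflex vertices meet at the cone point of angle $4\pi$.\end{thm}

\begin{proof} Reduced surfaces exist by Lemma \ref{bridges}. So by Propositions \ref{none} and \ref{three}, the least area on $\calk$ is $4\sqrt3$ or $\kappa$. Note that $\kappa<4\sqrt3=6.928\ldots$

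We check that $X_0$ lies in $\calk$. Let $Z_0$ be the regular hexagon in its definition, and let $\Lambda_0=L\,\mathbb{Z}[e^{i\pi/3}]$. The gluing identifies alternate vertices of $Z_0$, producing two cone points of angle $4\pi$. Let $z$ be the one that comes from the cube roots of unity $v_1,v_2,v_3$. The closed unit disks about the $v_k$ cover $Z_0$ and overlap one another only in $Z_0$; see Figure \ref{extremal}.

The non-zero differences $v_k-v_l$ have length $\sqrt3$, and each makes an angle of at least $\pi/6$ with each of the six shortest vectors $\lambda$ of $\Lambda_0$. For these $\lambda$ we thus have
\[ |\lambda-(v_k-v_l)|^2\geq L^2-3L+3=4, \]
and also $|\lambda|=L>2$. All other non-zero vectors of $\Lambda_0$ have length at least $\sqrt3L>2+\sqrt3$. So the $\Lambda_0$-translates of the union of the three disks have disjoint interiors. The three unit sectors of angle $4\pi/3$ outside $Z_0$ therefore fit together into an embedded disk about $z$, and $X_0\in\calk$. Its area is $\frac{\sqrt3}{2}L^2-\frac{3\sqrt3}{2}=\kappa$.

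Hence the least area on $\calk$ is $\kappa$, and scaling gives the inequality. Every reduced surface is now as in Proposition \ref{three}, so all reduced surfaces are isometric. The translation surfaces isometric to a given one form a compact set, since they are obtained from it by rotating $\omega$ and possibly reversing orientation. By Lemma \ref{bridges}, all minimizers are therefore isometric to the reduced ones. This includes $X_0$.\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.65]
\foreach \x/\y in {0/0, 3.3028/0, 1.6514/2.8603, 4.9542/2.8603}{
  \begin{scope}[shift={(\x,\y)}]
    \foreach \a in {0,120,240}{\draw [thin] (\a:1) circle [radius=1];}
    \filldraw [fill=gray!30, thick] (0:1) -- (60:1) -- (120:1) -- (180:1) -- (240:1) -- (300:1) -- cycle;
    \foreach \a in {0,120,240}{\fill (\a:1) circle [radius=0.07];}
  \end{scope}}
\end{tikzpicture}
\caption{Four translates of the hexagon removed to form $X_0$. The dots represent $z$, and the sectors form the unit disk about it.}
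\label{extremal}
\end{figure}

\begin{remark} The maximal disk covers a proportion $2\pi/\kappa\approx0.9174$ of $X_0$. The competing area $4\sqrt3$ corresponds to the density $\pi/\sqrt{12}\approx0.9069$ of the hexagonal circle packing.\end{remark}

To pass to the systole we must also treat surfaces whose zeros are close together. We separate the zeros by a standard cut-and-paste operation that preserves area, see for instance \cite{McM}.

\begin{thm}\label{systole} Every translation surface $X$ of genus two satisfies $\sys(X)^2\le\frac{4}{\kappa}\area(X)$. Equality holds if and only if $X$ is similar to $X_0$.\end{thm}

\begin{proof} Scale $X$ so that $\sys(X)=2$. We must show that $\area(X)\ge\kappa$, with equality only if $X$ is isometric to $X_0$. If $X\in\calh(2)$, the cone disk of radius $1$ about the zero embeds, so $\area(X)\geq3\pi>\kappa$. If $X\in\calh(1,1)$ and $\dist(z,\bar z)\geq1$, then $X\in\calk$ by Lemma \ref{formula}, and Theorem \ref{radius} applies.

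Suppose instead that $X$ has a bridge $e$ of length $a<1$. Any other bridge forms an essential closed curve with $e$, so it has length at least $2-a>1$. Saddle connections from a zero to itself have length at least $2$. Let $f_1$ and $f_2$ be the two straight segments of length $1-a$ that leave $\bar z$ at angle $\pi$ from $e$. They point in the same direction as $e$. They contain no zero besides their initial point, and they meet only there, since $2(1-a)<\sys(X)$.

The segments $f_1$ and $f_2$ divide the cone at $\bar z$ into two angles of $2\pi$. Cut $X$ along them, and in each of the two angles glue the bounding sides together by a translation. This replaces a disk in $X$ by another disk. The point $\bar z$ becomes two regular points, and the far ends of $f_1$ and $f_2$ merge into a cone point of angle $4\pi$. We obtain a surface $X'\in\calh(1,1)$ with the same area as $X$, in which $e$ extends to a bridge $e'$ of length $1$.

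In $X$, consider the paths $e\cup f_1$ and $e\cup f_2$, together with the straight segments of length $1$ that leave $z$ in all directions other than that of $e$. All of these are geodesics. Apart from $z$ and the shared segment $e$, two of them can meet only at their far ends, since otherwise they would form an essential closed curve of length less than $2$. In $X'$ they therefore become the radii of an embedded open unit disk about $z$. So $X'\in\calk$, and $\area(X)=\area(X')\geq\kappa$.

Suppose that equality held here. By Theorem \ref{radius}, $X'$ would be isometric to $X_0$, so it would have three short bridges, no two of them opposite. Let $e''$ be one other than $e'$. In $X$ it is a segment of length $1$ from $z$ to the far end of some $f_k$. With $e\cup f_k$ it forms an essential closed curve of length $2=\sys(X)$, which can have no corner at that regular point. Thus $e'$ and $e''$ are opposite, a contradiction.

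Finally, $X_0$ has area $\kappa$, and $\sys(X_0)\geq2$ by (\ref{trivial}). So it attains the bound.\end{proof}

\end{document}
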